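\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{lab}[prop]{}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\C}{{\mathbb{C}}}
\renewcommand{\P}{{\mathbb{P}}}
\DeclareMathOperator{\gram}{Gram}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ann}{Ann}
\DeclareMathOperator{\tor}{Tor}
\newcommand{\du}{{\scriptscriptstyle\vee}}
\newcommand{\ol}{\overline}
\renewcommand{\subset}{\subseteq}
\renewcommand{\supset}{\supseteq}
\newcommand{\sz}{\mathcal{Z}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\id}[1]{\langle #1 \rangle}
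\newcommand{\bp}{base-point}
\newcommand{\bpf}{base-point-free}

\title[Squares of base-point-free subspaces]{Sharp bounds for squares of base-point-free subspaces and faces of Gram spectrahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $U$ be a \bpf\ subspace of codimension $k$ in the space of forms of degree $d$ in $n$ variables. For $k\le d-1$, Vill bounded the codimension of $U^2$ by a cubic polynomial in $k$. We find the exact maximum. It is at most $2k$, and it equals $k$ as soon as $d\ge 2k+1$. We then show that a bound independent of $n$ exists if and only if $k\le 2d-2$, and we find the maximum in this whole range for all but five pairs $(d,k)$. This gives the largest dimension of a face of corank $k$ of the Gram spectrahedron of a non-singular form.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $n,d\ge 2$ and $A=\C[x_1,\dots,x_n]$. The ways of writing a real form $f$ of degree $2d$ as a sum of squares are parametrized, up to orthogonal equivalence, by its Gram spectrahedron $\gram(f)$. A relative interior point of a face $F\subset\gram(f)$ gives a representation $f=\sum_{i=1}^r p_i^2$ with linearly independent $p_i$. The subspace $U=\spn(p_1,\dots,p_r)\subset A_d$ depends only on $F$, its dimension $r$ is the rank of $F$, and by \cite[Proposition 3.6]{scheiderer}
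\begin{equation}\label{eq:face}
\dim F=\binom{r+1}{2}-\dim A_{2d}+\codim U^2,
\end{equation}
where $U^2=\spn(pq\colon p,q\in U)$. A common zero of $U$ in $\P^{n-1}$ is a singular point of $f$. For non-singular forms one therefore wants to know
\[
m^0(n,d,k):=\max\{\codim U^2\colon U\subset A_d\text{ \bpf},\ \codim U=k\}.
\]

If \bp s are allowed, Boij and Conca \cite{bc} showed that the maximum is attained by a strongly stable subspace. That maximum grows with $n$. In contrast, Vill \cite[Theorem 8.11]{vill20} proved that for $k\le d-1$ the number $m^0(n,d,k)$ is bounded in terms of $k$ alone. In \cite{vill23} he obtained the explicit bound
\[
m^0(n,d,k)\le k^2+\binom{k+2}{3}\qquad(k\le d-1),
\]
which is the best one we know of. He points out there that it is unclear whether monomial subspaces attain $m^0(n,d,k)$, and that even $m^0(2,5,2)$ is unknown. Better bounds are available for $k\le2$ \cite[Section 5]{vill20}, and for binary forms the bound $2k$ is elementary, see for example \cite{mayer}.

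Our lower bounds come from monomial subspaces and are given in Section~\ref{sec:monomial}. Section~\ref{sec:algebra} collects the facts on Hilbert functions needed for the upper bounds. Instead of passing to initial ideals, we work modulo one or two generic members of $U$, over the field generated by their coefficients. Every subvariety of their zero set that is defined over this field has degree divisible by $d$ or $d^2$, respectively (Section~\ref{sec:generic}). On the other hand, a linear functional vanishing on $U^2$ defines a Gorenstein ideal whose base locus has small degree. In Section~\ref{sec:small} we play these two facts against each other for one generic member and obtain the following.

\begin{thm*}[Theorem \ref{thm:small}]
Let $1\le k\le d-1$ and let $\delta$ be the smallest divisor of $d$ with $\delta\ge d-k$. Then for every $n\ge2$
\[
m^0(n,d,k)=d+k-\min\{\delta,\,2(d-k)-1\}.
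\]
In particular $k\le m^0(n,d,k)\le 2k$. The value is $k$ if and only if $d\ge 2k+1$, and it is $2k$ if and only if $d-k$ divides $d$.
\end{thm*}

For $k\ge d$ we use two generic members. Section~\ref{sec:reduction} reduces the problem to three variables, Section~\ref{sec:ternary} treats ternary forms, and Section~\ref{sec:whole} combines the results.

\begin{thm*}[Theorem \ref{thm:whole}]
The number $m^0(n,d,k)$ is bounded independently of $n$ if and only if $k\le 2d-2$. For $n\ge 3$ and $d\le k\le 2d-2$,
\[
m^0(n,d,k)=\begin{cases}
2k&\text{if } k<\frac32d-1,\\
2k+1&\text{if } \frac32d-1\le k\le 2d-3,\\
2k+2&\text{if } k=2d-2\text{ and } d\notin\{4,\dots,9\},\\
2k+8&\text{if } (d,k)=(4,6).
\end{cases}
\]
For $k=2d-2$ and $5\le d\le 9$ we have $2k+2\le m^0(n,d,k)\le 2k+d-1$.
\end{thm*}

All the exact values are attained by monomial subspaces, and by faces of Gram spectrahedra of non-singular forms (Corollary~\ref{cor:gram}). For the five remaining pairs we expect the value $2k+2$, but we have not proved this.

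\section{Preliminaries}

We will extend scalars to fields $K\supset\C$, and then keep the letters $A$, $U$ and so on for the extended objects. Everything in this section and in Section~\ref{sec:algebra} holds over any such field. The zero set of $S\subset A$ in $\P^{n-1}$ is denoted by $\sz(S)$, and $U\subset A_d$ is \emph{\bpf} if it has no zero over the algebraic closure. In this case $U$ defines a finite morphism $\varphi_U\colon\P^{n-1}\to\P^{\dim U-1}$. \emph{General} means lying in a suitable non-empty Zariski-open set.

Orthogonal complements are taken in the dual spaces $A_j^\du$. For a subscheme $Z\subset\P^{n-1}$ with saturated ideal $I(Z)$ we put $E_j(Z):=I(Z)_j^\perp$. For linear subspaces $L,L'$ we have $E_j(L)\cap E_j(L')=E_j(L\cap L')$.

For $\mu\in A_e^\du$ and $p\in A_j$ define $p\mu\in A_{e-j}^\du$ by $(p\mu)(q)=\mu(pq)$. If $\mu\neq0$, then $A/\ann(\mu)$ is an Artinian Gorenstein algebra of socle degree $e$. Its Hilbert function $h_j=\dim A_j\mu$ satisfies $h_j=h_{e-j}$.

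\begin{lab}\label{lab:ci}
If $0\neq\mu\in A_e^\du$ is annihilated by a regular sequence of degrees $a_1,\dots,a_n$, then $e\le\sum(a_i-1)$. In case of equality the sequence generates $\ann(\mu)$. Indeed, the quotient by the sequence is Gorenstein of socle degree $\sum(a_i-1)$.
\end{lab}

\begin{lem}\label{lem:isotropic}
Let $U\subset A_d$ have codimension $k$, let $0\ne\mu\in(U^2)^\perp$ and $h_d=\dim A_d\mu$. Then $\dim(U^\perp\cap A_d\mu)\ge h_d/2$. In particular $h_d\le 2k$, and $h_d=2k$ implies $\ann(\mu)_d\subset U$.
\end{lem}
\begin{proof}
The image of $U$ in $A_d/\ann(\mu)_d$ is isotropic for the non-degenerate form $(p,q)\mapsto\mu(pq)$, so its codimension is at least $h_d/2$. This codimension is the dimension of $(U+\ann(\mu)_d)^\perp=U^\perp\cap A_d\mu$.
\end{proof}

We use two classical facts on finite sets of points. The first is Castelnuovo's bound for a general hyperplane section of a curve, applied to $\varphi_U(X)$.

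\begin{prop}[{\cite[Chapter III, \S\S1--2]{acgh}}]\label{prop:castelnuovo}
Let $U\subset A_d$ be \bpf\ and let $X\subset\P^{n-1}$ be an integral curve. Let $r+1=\dim U|_X$ and $e=\deg\varphi_U(X)$. For general $f\in U$, the restriction of $U^2$ to $X\cap\sz(f)$ has dimension at least $\min\{e,2r-1\}$.
\end{prop}

\begin{prop}[{\cite[Lemma 34]{bgi}}]\label{prop:collinear}
If at most $2d+1$ distinct points fail to impose independent conditions on $A_d$, then $d+2$ of them are collinear.
\end{prop}

\section{Monomial subspaces}\label{sec:monomial}

We begin with the lower bounds. Write $x,y,z$ for $x_1,x_2,x_3$ and $B=\C[x,y]$.

\begin{prop}\label{prop:lower}
The following bounds are realized by monomial subspaces.
\begin{enumerate}
\item Let $1\le k\le d-1$ and let $\delta\ge d-k$ divide $d$. Then
\[
m^0(n,d,k)\ge d+k-\min\{\delta,2(d-k)-1\}.
\]
\item Let $n\ge3$ and $d\le k\le 2d-2$. Then $m^0(n,d,k)\ge 2k$. It is at least $2k+1$ if $2k\ge 3d-2$, and at least $2k+2$ if $k=2d-2$. Moreover $m^0(n,4,6)\ge20$.
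\item Let $k\ge 2d-1$. Then $m^0(n,d,k)\ge n-3$ for all large $n$.
\end{enumerate}
\end{prop}
\begin{proof}
As in \cite[Section 7]{vill20}, we can pass to more variables by adding to $U$ all monomials that involve a new variable. This keeps $U$ \bpf, preserves $\codim U$ and does not decrease $\codim U^2$. So we may take $n=2$ in (i) and $n=3$ in (ii).

(i) Put $r=d-k$ and $M=\{0,\dots,r-1\}\cup\{\delta\}$. Let $U$ be spanned by the monomials $x^{id/\delta}y^{d-id/\delta}$ with $i\in M$. Then $\dim U^2$ is the cardinality of
\[
M+M=\{0,\dots,2r-2\}\cup\{\delta,\dots,\delta+r-1\}\cup\{2\delta\},
\]
which is $r+1+\min\{\delta,2r-1\}$.

(ii) Put $j=k-d+1$ and $U=\spn(x^d,y^d)\oplus zx^jB_{d-1-j}\oplus z^2A_{d-2}$. Then $U^2$ misses $2d-2$ monomials of $B_{2d}$ and $2j$ monomials of $zB_{2d-1}$, which is $2k$ in total. If $2k\ge3d-2$, then $2j\ge d$ and $U^2$ also misses $x^{d-1}y^{d-1}z^2$.

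For $k=2d-2$ take $U=\spn(x^d,y^d,z^d)\oplus yzA_{d-2}$ instead. Its square misses $2d-2$ monomials in $x,y$, another $2d-2$ in $x,z$, and both $x^{d-1}y^dz$ and $x^{d-1}yz^d$. Finally, the quartics that are even in $z$ have codimension $6$, and the octics that are even in $z$ have codimension $20$.

(iii) Let $U_0$ be spanned by $x^d$, $y^d$ and all monomials of degree $d$ divisible by one of $z^2,x_4,\dots,x_n$. It has codimension $2d-1$ and contains no divisor of $x^{d-1}y^{d-1}z$. Hence $x^{d-1}y^{d-1}zx_i\notin U_0^2$ for $i\ge4$. For large $n$ we reach codimension $k$ by removing further monomials that are not pure powers.
\end{proof}

\section{Some commutative algebra}\label{sec:algebra}

For a homogeneous ideal $I\subset A$ and a general linear form $l$ we write
\[
R=A/I,\qquad h_j=\dim R_j,\qquad c_j=\dim(R/lR)_j.
\]
If $I=\ann(\mu)$ with $0\ne\mu\in A_{2d}^\du$, then Gorenstein duality gives
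\begin{equation}\label{eq:kernel}
\dim\ker(l\colon R_j\to R_{j+1})=c_{2d-j},\qquad h_j-h_{j-1}=c_j-c_{2d+1-j}.
\end{equation}
We need the following special cases of the theorems of Macaulay, Gotzmann and Green.

\begin{thm}[{\cite[Theorems 4.2.10 and 4.3.3]{bh}, \cite[Theorem 1]{green}}]\label{thm:mgg}
Let $I\subset A$ be a homogeneous ideal.
\begin{enumerate}
\item If $h_j\le j$, then $h_{j+1}\le h_j$. Hence $h_j\ge\min\{j+1,h_i\}$ for all $j\le i$.
\item If $0<h_j=h_{j+1}\le j$, then $\sz(I_{j+1})\neq\emptyset$.
\item If $h_d\le 2d$, then $c_d\le1$. If $h_d\le 4d-4$, then $c_d\le\min\{3,d-1\}$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:mgg}
Let $I\subset A$ be a homogeneous ideal.
\begin{enumerate}
\item If $c_d\le d$, then $\dim\sz(I_d)\le1$, and every curve in $\sz(I_d)$ has degree at most $c_d$.
\item If $\sz(I_d)$ is finite, $j\ge d-1$ and $0<c_j\le j$, then $c_{j+1}<c_j$.
\end{enumerate}
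\end{cor}
\begin{proof}
In (i), the Hilbert function of $A/\id{I_d,l}$ is at most $c_d$ from degree $d$ on. For (ii), apply Theorem~\ref{thm:mgg}(i) and (ii) to $\id{I,l}$, and note that $\sz(I_{j+1},l)\subset\sz(I_d,l)=\emptyset$.
\end{proof}

Green's theorem gives $c_d=0$ only for $h_d\le d$. If the base locus is finite, this range almost doubles.

\begin{lem}\label{lem:restriction}
Let $d\ge2$ and let $N\subset A_d$ have codimension at most $2d-1$. If $\sz(N)$ is finite or empty, then $N+lA_{d-1}=A_d$ for general $l\in A_1$.
\end{lem}
\begin{proof}
Suppose not, and put $E=N^\perp$. Then there is a non-zero polynomial map $w\colon A_1\to E$ with $l\,w(l)=0$ for all $l$.

We claim that for every $p\in A_j$ with $j\le d$ there is a polynomial map $v\colon A_1\to E$ with $l^jv(l)=p\,w(l)$. This is clear for $j=0$. If $v$ works for $p$, then $l^{j+1}v(l)=0$. Differentiating in the direction $z\in A_1$ gives
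\[
l^{j+1}(D_zv)(l)=-(j+1)\,zp\,w(l).
\]
So the claim holds for $zp$, and it follows by induction.

Now fix a general $l$ and write $w=w(l)$. By the claim, $l^j$ maps $E\cap\ker l^{j+1}$ onto a space containing $A_jw$. The kernel of this map is $E\cap\ker l^j$. Therefore
\[
2d-1\ge\dim E\ge\sum_{j=0}^d\dim A_jw,
\]
and $\dim A_jw=1$ for some $1\le j\le d-1$. By Theorem~\ref{thm:mgg}(i) and symmetry, $\dim A_1w=\dim A_{d-1}w=1$. So $w$ is the evaluation at a point. This point lies in $\sz(N,l)$, which is empty.
\end{proof}

The next lemma is a version of the flat extension argument for moment matrices, see \cite{cf}.

\begin{lem}\label{lem:flat}
Let $R=A/I$ with $R_d\ne0$, and let $l\colon R_d\to R_{d+1}$ be bijective. For $z\in A_1$ let $X_z$ be the endomorphism $l^{-1}z$ of $R_d$. Then all commutators $[X_z,X_{z'}]$ vanish on $lR_{d-1}$. If they vanish on $R_d$, then $I_d=I(Z)_d$ for a finite scheme $Z$ of length $h_d$ defined over the ground field.
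\end{lem}
\begin{proof}
For $r\in R_{d-1}$ we have $X_z(lr)=zr$, so $X_zX_{z'}(lr)=l^{-1}zz'r$ is symmetric in $z$ and $z'$. If the $X_z$ commute, they make $R_d$ a module over $A/\id{l-1}$. A form $p\in A_d$ sends $l^d$ to the class of $p$. Hence the module is cyclic, and its annihilator defines the required subscheme of the affine chart $l\neq0$.
\end{proof}

\begin{cor}\label{cor:flat}
\leavevmode
\begin{enumerate}
\item If $I=\ann(\mu)$ with $0\ne\mu\in A_{2d}^\du$ and $c_d=0$, then $I_d=I(Z)_d$ for a finite scheme $Z$ of length $h_d$ defined over the ground field.
\item If $U\subset A_d$ is \bpf\ and $0<\codim U\le2d-1$, then $\codim A_1U<\codim U$.
\end{enumerate}
\end{cor}
\begin{proof}
In (i) we have $lR_{d-1}=R_d$, and $l\colon R_d\to R_{d+1}$ is bijective by \eqref{eq:kernel}. In (ii) take $I=\id U$. Lemma~\ref{lem:restriction} gives $lR_{d-1}=R_d$, so $l\colon R_d\to R_{d+1}$ is surjective. By Lemma~\ref{lem:flat} it cannot be bijective.
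\end{proof}

\section{Cutting with generic forms}\label{sec:generic}

From now on $U\subset A_d$ is a \bpf\ subspace of codimension $k$ defined over $\C$, and $W:=U^\perp$.

\begin{dfn}
Let $r\in\{1,2\}$ and let $u_1,\dots,u_s$ be a basis of $U$. Let $K=\C(t_{ij})$ with indeterminates $t_{ij}$, and put $f_i=\sum_jt_{ij}u_j$ for $1\le i\le r$. We call the $f_i$ the \emph{generic members} of $U$ and define
\[
\Phi_r:=\{\mu\in(U^2)^\perp\otimes K\colon f_1\mu=\dots=f_r\mu=0\},\qquad e_r(U):=\dim_K\Phi_r.
\]
\end{dfn}

\begin{lem}\label{lem:er}
\leavevmode
\begin{enumerate}
\item For all complex $g_1,\dots,g_r\in U$ we have $e_r(U)\le\codim(U^2+\sum g_iA_d)$, with equality for general $g_i$.
\item $\codim U^2\le rk+e_r(U)$.
\item If $\Phi_r\subset E_{2d}(L)$ for a linear subspace $L$ defined over $\C$, then $e_r(U)=e_r(U|_L)$.
\end{enumerate}
\end{lem}
\begin{proof}
The space $\Phi_r$ is the kernel of the map $(U^2)^\perp\to W^{\oplus r}$, $\mu\mapsto(f_i\mu)_i$. This gives (ii), and (i) follows by semicontinuity of the rank. For (iii), note that $\Phi_r\cap E_{2d}(L)$ is the kernel of the corresponding map for $U|_L$, and that general members of $U$ restrict to general members of $U|_L$.
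\end{proof}

The following divisibility is the reason for working over $K$ rather than over its algebraic closure. The proof is the usual bundle argument for the Franchetta property, as in \cite[Lemma 1]{woolf} and \cite[Lemma 1.1]{psy}.

\begin{lem}\label{lem:index}
Every integral closed $K$-subscheme $Z$ of $\sz(f_1,\dots,f_r)\subset\P^{n-1}_K$ has degree divisible by $d^r$.
\end{lem}
\begin{proof}
Since $U$ is \bpf,
\[
\mathcal Y=\{(\xi,g_1,\dots,g_r)\in\P^{n-1}\times U^{\oplus r}\colon g_1(\xi)=\dots=g_r(\xi)=0\}
\]
is a vector bundle over $\P^{n-1}$. Its generic fibre over $U^{\oplus r}$ is $\sz(f_1,\dots,f_r)$. Pull-back to a vector bundle is surjective on Chow groups \cite[Proposition 1.9]{fulton}. So the closure of $Z$ in $\mathcal Y$ is rationally equivalent to an integer multiple of the preimage of a linear subspace $L\subset\P^{n-1}$. On the generic fibre, $Z$ is then rationally equivalent to an integer multiple of $L\cap\sz(f_1,\dots,f_r)$. This is a complete intersection of degree $d^r$ in $L$.
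\end{proof}

\section{Subspaces of codimension less than the degree}\label{sec:small}

In this section $r=1$ and $f=f_1$.

\begin{prop}\label{prop:line}
If $k\le d-1$, then $\Phi_1\subset E_{2d}(L)$ for a line $L$ defined over $\C$.
\end{prop}
\begin{proof}
Let $0\ne\mu\in\Phi_1$ and $I=\ann(\mu)$. Then $h_d\le 2d-2$ by Lemma~\ref{lem:isotropic}, so $c_d\le1$. By Corollary~\ref{cor:mgg}(i), a component of $\sz(I_d)$ of positive dimension would be a line. Since $f\in I_d$, Lemma~\ref{lem:index} rules this out. Hence $c_d=0$ by Lemma~\ref{lem:restriction}. By Corollary~\ref{cor:flat}(i) we get $I_d=I(Z)_d$ for a non-empty finite $K$-scheme $Z\subset\sz(f)$ of length at most $2d-2$. By Lemma~\ref{lem:index} again, $Z$ is a single reduced closed point of degree $d$.

Thus $Z$ consists of $d$ conjugate points over $\ol K$, and $\dim(W\cap E_d(Z))\ge d/2$ by Lemma~\ref{lem:isotropic}. The $d$-tuples of distinct points that satisfy this inequality form a constructible set defined over $\C$. It is non-empty, so there is a set $Z'$ of $d$ complex points with $\dim(W\cap E_d(Z'))\ge d/2$. As $f$ vanishes at no complex point, $Z$ and $Z'$ are disjoint.

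Since $\dim W<d$, we have $E_d(Z)\cap E_d(Z')\neq0$. By Proposition~\ref{prop:collinear}, some line $L$ contains $d+2$ of the $2d$ points of $Z\cup Z'$. It contains two points of $Z'$, so it is defined over $\C$. It also contains a point of $Z$, hence all its conjugates. Therefore $I(L)_d\subset I_d$, and we get
\[
\mu\in E_{2d}(L),\qquad\dim(W\cap E_d(L))\ge d/2.
\]
The line does not depend on $\mu$. Indeed, if a second line $L'$ satisfied this inequality, then $W\cap E_d(L\cap L')\neq0$, and $L\cap L'$ would be a \bp\ of $U$.
\end{proof}

\begin{thm}\label{thm:small}
Let $1\le k\le d-1$ and let $\delta$ be the smallest divisor of $d$ with $\delta\ge d-k$. Then for every $n\ge2$
\[
m^0(n,d,k)=d+k-\min\{\delta,\,2(d-k)-1\}.
\]
In particular $k\le m^0(n,d,k)\le 2k$. The value is $k$ if and only if $d\ge 2k+1$, and it is $2k$ if and only if $d-k$ divides $d$.
\end{thm}
\begin{proof}
Let $L$ be as in Proposition~\ref{prop:line}. The curve $\varphi_U(L)$ spans a projective space of dimension at least $d-k$. So its degree is at least $d-k$. This degree divides $d$, hence it is at least $\delta$. Lemma~\ref{lem:er} and Proposition~\ref{prop:castelnuovo} now give
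\[
\codim U^2\le k+e_1(U|_L)\le k+d-\min\{\delta,2(d-k)-1\}.
\]
This bound is attained by Proposition~\ref{prop:lower}(i). The last assertions are read off from the formula.
\end{proof}

\section{Reducing to three variables}\label{sec:reduction}

We now prove the analogue of Proposition~\ref{prop:line} for two generic members, with a plane in place of the line. This requires a result on Gorenstein ideals without \bp s. The inequality $h_d\ge3d-2$ in it is due to Blekherman \cite[Theorem 2.5]{blekherman}. We obtain it again on the way to (ii) and (iii).

\begin{prop}\label{prop:gorenstein}
Let $d\ge3$ and $I=\ann(\mu)$ with $0\neq\mu\in A_{2d}^\du$, over any field containing $\C$. Assume that $I_d$ is \bpf\ and $h_d\le 4d-4$. Then
\begin{enumerate}
\item $h_d\ge3d-2$ and $h_d>h_{d-1}$,
\item $h_1\le3$,
\item if $d\ge5$ and $h_3=10$, then $h_d\ge h_j+4(d-1-j)$ for $2\le j\le d-2$.
\end{enumerate}
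\end{prop}
\begin{proof}
We may assume that the ground field $K$ is algebraically closed. By Corollary~\ref{cor:flat}(i) and Theorem~\ref{thm:mgg}(iii) we have $1\le c_d\le\min\{3,d-1\}$. By Corollary~\ref{cor:mgg}(ii) the sequence $c_d,c_{d+1},\dots$ decreases strictly until it reaches $0$. So $c_{d+3}=0$, and \eqref{eq:kernel} gives $h_d>h_{d-1}$ as well as
\begin{equation}\label{eq:diff}
h_j-h_{j-1}=c_j\quad(j\le d-2),\qquad h_d-h_{d-2}=c_{d-1}+c_d-c_{d+1}-c_{d+2}.
\end{equation}

\emph{Step 1: $c_{d-1}\ge3$.} Otherwise $(c_{d-1},c_d,c_{d+1})=(2,1,0)$ by Corollary~\ref{cor:mgg}(ii), and \eqref{eq:kernel} yields
\begin{equation}\label{eq:lift}
I_j\cap lA_{j-1}=lI_{j-1}\qquad(j\le d).
\end{equation}
Let $\ol I$ be the image of $I$ in $\ol A=A/\id l$. Let $w$ span $(\ol I_d)^\perp$ and put $G=\ann(w)\subset\ol A$, so that $\ol I\subset G$. As $I_d$ is \bpf, $w$ is not the evaluation at a point. Hence $2\le\dim(\ol A/G)_1=\dim(\ol A/G)_{d-1}\le c_{d-1}=2$, and $G_j=\ol I_j$ for $j\ge d-1$. A Gorenstein algebra of embedding dimension two is a complete intersection. So $G$ is generated by linear forms and two forms of degrees $a$ and $d+2-a$, where $2\le a\le d+2-a$.

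Suppose $a=2$. Then $G_{d-1}$ has a zero, so $\sz(I_{d-1})$ meets a general hyperplane and has positive dimension. Moreover $\ol A_1G_{d-1}$ is a hyperplane in $G_d$. By \eqref{eq:lift} we get $I_d=A_1I_{d-1}+Kg$ for some $g$. So $I_d$ has a \bp, a contradiction.

Suppose $a\ge3$. The minimal syzygies of $G$ have degrees among $2$, $a+1$, $d+3-a$ and $d+2$, so $\tor_2^{\ol A}(\ol A/G,K)_{d+1}=0$. For a quotient $T$ of $\ol A$, the space $\tor_2^{\ol A}(T,K)_{d+1}$ is the homology of
\[
\textstyle\bigwedge^3\ol A_1\otimes T_{d-2}\to\bigwedge^2\ol A_1\otimes T_{d-1}\to\ol A_1\otimes T_d.
\]
The surjection $\ol A/\ol I\to\ol A/G$ is bijective in degrees $d-1$ and $d$, so it induces an isomorphism on this homology. Thus $\ol I$ has no minimal syzygy of degree $d+1$. It is generated in degrees at most $d$, because $\ol A_1G_d=\ol A_{d+1}$.

Lift minimal generators of $\ol I$ to forms $g_i\in I$, and let $J$ be the ideal they generate. By \eqref{eq:lift}, $J$ agrees with $I$ in degrees at most $d$, and every syzygy of the $\ol g_i$ of degree at most $d$ lifts to a syzygy of the $g_i$. The same then holds for syzygies of degree $d+1$. If $lu=\sum a_ig_i$ with $u\in A_d$, we can therefore subtract a syzygy to make all $a_i$ divisible by $l$, and so $u\in J$. Hence $l\colon R_d=(A/J)_d\to(A/J)_{d+1}$ is injective. It is surjective because $c_{d+1}=0$.

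Consider the operators $X_z$ of Lemma~\ref{lem:flat} for the ideal $J$, and the non-degenerate form $\beta(u,v)=\mu(uv)$ on $R_d$. For $r\in R_{d-1}$ we have
\[
\beta(X_zu,lr)=\mu(zur)=\beta(u,X_z(lr)).
\]
An alternating form whose radical contains a hyperplane is zero, and $lR_{d-1}$ is a hyperplane. Applied to $\beta(X_zu,v)-\beta(u,X_zv)$, this shows that the $X_z$ are self-adjoint. So the forms $\beta([X_z,X_{z'}]u,v)$ are alternating, and they vanish for the same reason. By Lemma~\ref{lem:flat}, $I_d$ has a \bp, a contradiction.

\emph{Step 2: proof of (i).} By Step 1 and Theorem~\ref{thm:mgg}(i), $c_1\ge2$ and $c_j\ge3$ for $2\le j\le d-1$. If $c_d=3$, then $d\ge4$ and $c_{d-1}\ge4$ by Corollary~\ref{cor:mgg}(ii). In each of the cases $c_d=1,2,3$ we get from \eqref{eq:diff}
\begin{equation}\label{eq:plus4}
h_d\ge h_{d-2}+4.
\end{equation}
Since $h_{d-2}\ge3d-6$, this proves (i).

\emph{Step 3: if $d\ge4$, $c_{d-2}=3$ and $\dim\sz(I_{d-2})\le1$, then $h_1\le3$ and $h_3\le9$.} Put $m=d-2$ and $J=\id{I_m}$, and let $l'$ be another general linear form. Lemma~\ref{lem:restriction}, applied in $\ol A_m$, gives $\id{J,l,l'}_m=A_m$. So $l'\colon(R/lR)_m\to(R/lR)_{m+1}$ is surjective, and it is bijective by Step 1. Then $c_{d-1}=3$, so $c_{d+2}=0$ by Corollary~\ref{cor:mgg}(ii), and $l$ is injective on $R_m$. Altogether
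\[
(J:l)_m=J_m,\qquad(\id{J,l}:l')_m=\id{J,l}_m,\qquad\id{J,l,l'}_m=A_m.
\]
By the criterion of Bayer and Stillman \cite[Theorem 1.10]{bs}, an ideal generated in degree $m$ with these properties is $m$-regular. Let $C$ be the scheme defined by $J$. Then $(A/J)_j\to H^0(\oo_C(j))$ is surjective for $j\ge d-3$ and bijective for $j\ge d-2$.

Choose $u,v\in I_d$ without common zero on $C$, and let $1\le i\le3$. The exact Koszul complex
\[
0\to\oo_C(-i)\to\oo_C(d-i)^{\oplus2}\to\oo_C(2d-i)\to0
\]
embeds $(A/\id{J,u,v})_{2d-i}$ into $H^1(\oo_C(-i))$. Hence $h_i=h_{2d-i}\le h^1(\oo_C(-i))$. The scheme $\Gamma=C\cap\sz(l)$ has length at most $3$. The difference $h^1(\oo_C(j-1))-h^1(\oo_C(j))$ is the dimension of the cokernel of $H^0(\oo_C(j))\to H^0(\oo_\Gamma(j))$. It is at most $3$ for $j<0$, at most $2$ for $j=0$, at most $1$ for $j=1$, and zero for $j\ge2$. Summing gives $h_i\le3i$.

\emph{Step 4: proof of (iii).} Let $d\ge5$ and assume $h_1\ge4$ or $h_3\ge10$. If $c_{d-2}=3$, then $\dim\sz(I_{d-2})\le1$ by Corollary~\ref{cor:mgg}(i) in degree $d-2$, and this contradicts Step 3. So $c_{d-2}\ge4$, and therefore $c_j\ge4$ for $3\le j\le d-2$. With \eqref{eq:diff} and \eqref{eq:plus4} we obtain
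\begin{equation}\label{eq:slope4}
h_d\ge h_j+4(d-1-j)\qquad(2\le j\le d-2).
\end{equation}

\emph{Step 5: proof of (ii).} Assume $h_1\ge4$. Dividing by $\id{I_1}$, we may assume $n=h_1$. We have $h_2\le8$. This follows from \eqref{eq:slope4} for $d\ge5$, from \eqref{eq:plus4} for $d=4$, and from $h_2<h_3$ for $d=3$. Furthermore
\begin{equation}\label{eq:rank3}
\dim zR_1\ge3\qquad\text{for all }0\neq z\in A_1.
\end{equation}
Otherwise $0\ne z\mu\in A_{2d-1}^\du$ would be annihilated by a regular sequence of $n-2$ linear forms and two forms in $I_d$, contrary to \ref{lab:ci}.

If $n=4$, then $I$ contains two independent quadrics, and they are coprime by \eqref{eq:rank3}. By \ref{lab:ci}, they generate $I$ together with two general forms in $I_d$. This gives $h_d=4d-2$, a contradiction.

If $n\ge5$, then $d\ge4$ by \eqref{eq:plus4}. So $8\ge h_2=n+c_2$, which forces $c_2=3$. Suppose $\dim\sz(I_2)\le1$. Lemma~\ref{lem:restriction} gives $\id{I,l,l'}_2=A_2$, so $c_j\le3$ for all $j\ge2$, and Step 3 contradicts $h_1\ge4$. Thus $\sz(I_2)$ has a component of dimension at least $2$. Its general hyperplane section imposes at most $3$ conditions on quadrics, so the component is a plane. A linear form $z\neq0$ vanishing on this plane satisfies $\dim zR_1\le h_2-6\le2$. This contradicts \eqref{eq:rank3}.
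\end{proof}

From now on $r=2$, and $f,g$ are the two generic members of $U$.

\begin{prop}\label{prop:plane}
Let $d\ge3$, $k\le2d-2$ and $\Phi_2\ne0$. Then $2k\ge3d-2$, and $\Phi_2\subset E_{2d}(\Pi)$ for a plane $\Pi$ defined over $\C$. If $d\ge4$, then $\ann(\mu)_d$ is \bpf\ for every $0\ne\mu\in\Phi_2$.
\end{prop}
\begin{proof}
Let $0\neq\mu\in\Phi_2$ and $I=\ann(\mu)$. Then $h_d\le2k\le4d-4$ and $c_d\le\min\{3,d-1\}$. The reduced $K$-scheme $Z=\sz(I_d)$ lies in $\sz(f,g)$. It is finite by Corollary~\ref{cor:mgg}(i) and Lemma~\ref{lem:index}.

Suppose $Z\ne\emptyset$, and let $(b_j)$ be the Hilbert function of $A/\id{I(Z),l}$. Then $b_d\le c_d$ and $b_0+\dots+b_d=\codim I(Z)_d\le h_d$. Lemma~\ref{lem:index} and Corollary~\ref{cor:mgg}(ii), applied to $I(Z)$, give
\[
d^2\le\deg Z=\sum_jb_j\le h_d+\binom{b_d}{2}.
\]
For $d\ge4$ this is impossible, since $4d-1<d^2$. For $d=3$ it forces $h_3=8$, $I(Z)_3=I_3$ and $b_3=2$. Then $b_2\ge3$ by Corollary~\ref{cor:mgg}(ii), so $b_1\le2$. Hence $Z$ lies in a plane, and $h_1\le3$.

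If $Z=\emptyset$, we apply Proposition~\ref{prop:gorenstein}. In both cases $h_d\ge3d-2$ and $\mu\in E_{2d}(\Pi)$ for a plane $\Pi$ defined over $K$. By Lemma~\ref{lem:isotropic},
\[
k\ge\dim(W\cap E_d(\Pi))\ge(3d-2)/2.
\]
At most one plane satisfies the second inequality. Two such planes would give $\dim(W\cap E_d(\Pi\cap\Pi'))\ge3d-2-k\ge d$, whereas $\dim(W\cap E_d(L))\le d-1$ for every line $L$ because $\dim U|_L\ge2$. So $\Pi$ is independent of $\mu$. The inequality defines a non-empty closed subset of the complex Grassmannian. This subset has a complex point, which must be $\Pi$.
\end{proof}

\section{Ternary forms}\label{sec:ternary}

In this section $n=3$, $d\ge3$ and $k\le2d-2$. It remains to bound $e_2(U)$.

\begin{lem}\label{lem:birational}
Either $\varphi_U$ is birational onto its image and $e_2(U)\le\max\{0,2k-3d+3\}$, or $(d,k)=(4,6)$ and $e_2(U)\le8$.
\end{lem}
\begin{proof}
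Let $\eta$ be the degree of $\varphi_U$. The image is a non-degenerate surface, so its degree satisfies
\[
d^2/\eta\ge\dim U-2\ge(d^2-d+2)/2>d^2/3.
\]
Hence $\eta\le2$. Suppose $\eta=2$, so that $d$ is even. As $\varphi_U$ is finite and $\P^2$ is normal, the covering involution is an automorphism of $\P^2$, say $z\mapsto-z$. Then $U$ lies in one of its eigenspaces, and this is the even one because $U$ is \bpf. Thus $d(d+2)/4\le k\le2d-2$, which means $(d,k)=(4,6)$.

Now apply Proposition~\ref{prop:castelnuovo} to the smooth curve defined by a general member of $U$. With Lemma~\ref{lem:er}(i) we get
\[
e_2(U)\le d^2-\min\{d^2/\eta,\,2\dim U-5\},
\]
and $2\dim U-5=d^2+3d-3-2k$.
\end{proof}

\begin{lab}\label{lab:fractions}
To do better we regard the elements of $\Phi_2$ as fractions. The $K$-algebra $S=A/\id{f,g}$ is a one-dimensional complete intersection of degree $d^2$, so it is a domain by Lemma~\ref{lem:index}. Let $Q$ be obtained from $S$ by inverting all non-zero homogeneous elements. Then $Q_0$ is a field of degree $d^2$ over $K$. The canonical module of $S$ is $S(2d-3)$, and its first local cohomology module is $Q/S$. Graded local duality \cite[Section 3.6]{bh} gives isomorphisms $S_j^\du\cong(Q/S)_{2d-3-j}$ that are compatible with multiplication. Hence $\Phi_2\subset Q_{-3}$, and a form $p$ annihilates $\mu\in\Phi_2$ if and only if their product in $Q$ lies in $S$.
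\end{lab}

\begin{prop}\label{prop:one}
If $k\le2d-3$, then $e_2(U)\le1$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:birational}, $\varphi_U$ is birational onto its image and we may assume $d\ge5$. Suppose that $\mu_1,\mu_2\in\Phi_2$ are linearly independent.

We first show that some element of $\Phi_2$ is not annihilated by any non-zero cubic. Consider the tuples $(\xi,\xi',u,v)$ where $\varphi_U(\xi)\ne\varphi_U(\xi')$ and $u,v\in U$ vanish at $\xi$ and $\xi'$. They form a vector bundle over an irreducible base. As $\varphi_U$ is injective on the geometric points of $\sz(f,g)$, the Galois group acts doubly transitively on these points. So $Q_0/K$ has no proper intermediate field, and $\theta=\mu_1/\mu_2$ has degree $d^2$ over $K$. Therefore the elements
\[
(\mu_1+s\mu_2)^{-1}=\mu_2^{-1}(\theta+s)^{-1},\qquad s\in K,
\]
span a space of dimension $d^2>10=\dim S_3$. If $\mu\ne0$ is annihilated by a non-zero cubic, then $\mu^{-1}\in S_3$ by \ref{lab:fractions}. So there is $\mu\in\Phi_2$ such that $I=\ann(\mu)$ satisfies $I_3=0$.

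By Propositions~\ref{prop:plane} and \ref{prop:gorenstein}(iii), $h_d\ge4d-6$. Lemma~\ref{lem:isotropic} now shows that $k=2d-3$, $h_d=4d-6$ and $I_d\subset U$. We have $h_4\le14$, by Proposition~\ref{prop:gorenstein}(i) for $d=5$ and by (iii) for $d\ge6$. So $I$ contains a quartic $p\neq0$. As $h_{d-1}<4d-6=\dim(A/\id p)_{d-1}$, it also contains a form $q$ of degree $d-1$ not divisible by $p$.

Let $b=\gcd(p,q)$, of degree $e\le3$. Then $b\mu\neq0$ is annihilated by $p/b$, $q/b$ and a general $u\in I_d$. By \ref{lab:ci} we get $2d-e\le2d-2e$. Hence $e=0$ and $I=\id{p,q,u}$.

Consider the complex vector space $N=\{t\in A_{d-1}\colon tA_1\subset U\}$. We have $I_{d-1}\subset N\otimes K$, so $N$ has no fixed component. Since $A_1I_{d-1}$ is a hyperplane in $I_d$, the generic members $f,g$ are linearly dependent modulo $A_1N$. This means
\[
\dim A_1N\ge\dim U-1=(d^2-d+6)/2>2d+1.
\]
Suppose the general member of $N$ is reducible. By Bertini's theorem, $N$ then consists of binary forms of degree at least $2$ in two forms of some degree $a$. If $a=1$, then $\dim A_1N\le2d+1$. If $a\ge2$, then $\dim A_1N\le3(d+1)/2\le2d+1$. Both are impossible. So a general $t\in N$ defines an integral curve, and $\varphi_U$ is birational on it because $N$ has no fixed component.

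For general $l\in A_1$ we have $lt\in U$, and Lemma~\ref{lem:restriction} gives
\[
tA_{d+1}=tA_1(U+lA_{d-1})\subset U^2+ltA_d.
\]
By Lemma~\ref{lem:er}(i), $e_2(U)\le\codim(U^2+vA_d+tA_{d+1})$ for general $v\in U$. The set $\sz(t,v)$ consists of $d^2-d$ points, and $\dim U|_{\sz(t)}-1=\dim U-4=(d^2-d)/2$. By Proposition~\ref{prop:castelnuovo} the last codimension is at most $1$, a contradiction.
\end{proof}

\begin{prop}\label{prop:two}
If $d\ge10$, then $e_2(U)\le2$.
\end{prop}
\begin{proof}
Let $0\ne\mu\in\Phi_2$ and $I=\ann(\mu)$. Suppose $I_4=0$. Propositions~\ref{prop:plane} and \ref{prop:gorenstein}(iii) give $h_6\le24$, that is, $\dim I_6\ge4$. So the greatest common divisor $b$ of $I_6$ has degree $e\le4$, and $b\mu\neq0$. This functional is annihilated by two coprime forms of degree $6-e$ and a general form in $I_d$. By \ref{lab:ci} we get $2d-e\le d+9-2e$, which contradicts $d\ge10$.

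By \ref{lab:fractions}, every $\mu\in\Phi_2$ is therefore a fraction $q/p$ with $q\in A_1$ and $p\in A_4$. After clearing denominators, a linear relation between three such fractions has degree $9<d$. So it already holds in $K(x,y,z)$. Hence $\Phi_2$ lifts to a vector space of rational functions, each with a denominator of degree at most $4$. The reduced denominator of a general element of this space is the least common multiple of all reduced denominators. Thus $\Phi_2\subset A_1\sigma$, where $\sigma=1/p\in S_{2d+1}^\du$ for a single quartic $p$.

Suppose $\Phi_2=A_1\sigma$, so that $\sigma$ vanishes on $A_1U^2$. Put $U'=U+pA_{d-4}$. Then $U'\sigma\subset(A_1U')^\perp$. We have $\ann(\sigma)=\id{p,f,g}$, so $\dim A_d\sigma=4d-4$. It follows that
\[
\codim A_1U'\ge\dim U'\sigma\ge4d-4-k\ge2d-2\ge\codim U'.
\]
This contradicts Corollary~\ref{cor:flat}(ii). So $\dim\Phi_2\le2$.
\end{proof}

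\section{The whole range}\label{sec:whole}

\begin{thm}\label{thm:whole}
The number $m^0(n,d,k)$ is bounded independently of $n$ if and only if $k\le 2d-2$. For $n\ge 3$ and $d\le k\le 2d-2$,
\[
m^0(n,d,k)=\begin{cases}
2k&\text{if } k<\frac32d-1,\\
2k+1&\text{if } \frac32d-1\le k\le 2d-3,\\
2k+2&\text{if } k=2d-2\text{ and } d\notin\{4,\dots,9\},\\
2k+8&\text{if } (d,k)=(4,6).
\end{cases}
\]
For $k=2d-2$ and $5\le d\le 9$ we have $2k+2\le m^0(n,d,k)\le 2k+d-1$.
\end{thm}
\begin{proof}
Proposition~\ref{prop:lower} gives all lower bounds and the unboundedness for $k\ge2d-1$. The range $k\le d-1$ is Theorem~\ref{thm:small}. For $d=k=2$, the bound $\codim U^2\le6$ is \cite[Theorem 5.8]{vill20}.

Let $d\ge3$. By Lemma~\ref{lem:er} we have $\codim U^2\le2k+e_2(U)$. If $e_2(U)\ne0$, then Proposition~\ref{prop:plane} shows that $k\ge\frac32d-1$ and $e_2(U)=e_2(U|_\Pi)$ for a complex plane $\Pi$. The subspace $U|_\Pi$ is \bpf\ of codimension at most $k$. If $k\le2d-3$, then $e_2(U)\le1$ by Proposition~\ref{prop:one}. If $k=2d-2$, then Lemma~\ref{lem:birational} gives $e_2(U)\le8$ for $d=4$ and $e_2(U)\le d-1$ for $d\ne4$. For $d\ge10$, Proposition~\ref{prop:two} gives $e_2(U)\le2$.
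\end{proof}

In particular, $\codim U^2\le2k+8$ for every \bpf\ subspace of codimension $k\le2d-2$, and the constant $8$ is optimal. We finish by returning to Gram spectrahedra.

\begin{cor}\label{cor:gram}
Let $(n,d,k)$ be a triple for which Theorem~\ref{thm:small} or Theorem~\ref{thm:whole} determines $m^0(n,d,k)$, and put $r=\dim A_d-k$. The largest dimension of a face of rank $r$ of $\gram(f)$, over all non-singular real sums of squares $f$ of degree $2d$ in $n$ variables, is
\[
\binom{r+1}{2}-\dim A_{2d}+m^0(n,d,k).
\]
\end{cor}
\begin{proof}
The upper bound follows from \eqref{eq:face}. Conversely, let $U$ be the extremal monomial subspace from Proposition~\ref{prop:lower}. The forms $\sum p_i^2$, where $p_1,\dots,p_r$ runs through the real bases of $U$, make up a non-empty open subset of the real points of $U^2$. Since $U^2$ is \bpf, Bertini's theorem shows that one such form $f$ is non-singular. By \cite[Proposition 2.10]{scheiderer}, $U$ is the subspace of a face of $\gram(f)$, and \eqref{eq:face} gives the dimension of this face.
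\end{proof}

\end{document}
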